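\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BSut}{\mathbf{BSut}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\S{\Sigma}
\def\Z{\mathbb{Z}}
\def\L{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Splittings of sutured cobordisms]{Contact Heegaard splittings and the functoriality of sutured Floer homology}
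\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Juh\'asz's theorem that sutured Floer homology is a TQFT, and hence that link Floer homology is functorial under decorated link cobordisms. A Heegaard splitting of the contact structure on the vertical boundary makes any sutured cobordism trivial along the boundary, without changing the Floer homology of its ends. Composition and duality are then immediate, and the construction needs no contact gluing map. Independence of the splitting follows from the Giroux correspondence, the surgery exact triangle, and the five lemma. We also deduce the invariance of the 1- and 3-handle maps formally from that of the 2-handle maps.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o~\cite{OSknot} and to Rasmussen~\cite{Ras}, and its extension to links~\cite{OSlink}, are in their hat versions special cases of sutured Floer homology~\cite{sutured}. For some years it was not known whether a cobordism of links induces a map on these groups. Juh\'asz~\cite{cob} settled this by proving a more general theorem. A cobordism of balanced sutured manifolds is a 4-manifold~$W$ with corners whose vertical boundary~$Z$ carries a contact structure~$\xi$. He showed that such cobordisms induce maps on $\SFH$ that form a TQFT, and that these maps extend both the cobordism maps of Ozsv\'ath and Szab\'o~\cite{OStri} on $\widehat{\mathit{HF}}$ and the contact gluing maps of Honda, Kazez, and Mati\'c~\cite{gluing}. Our purpose is to give a much shorter proof of this result, which is stated below as Theorem~\ref{thm:main}.

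The original proof has two layers. First, maps are constructed for \emph{special} cobordisms, those for which $(Z,\xi)$ is a product, by a series of holomorphic triangle counts for 1-, 2-, and 3-handles. These maps are then precomposed with the gluing map of~$(Z,\xi)$. This requires the invariance, naturality, identity, and composition properties of the gluing map, a proof that it commutes with each handle map, and a separate treatment of the components of~$Z$ that miss the outgoing end. Juh\'asz and Zemke~\cite{JZ} later rebuilt the gluing map from contact handles, proving its invariance by subdividing contact cell decompositions, and established duality. Li~\cite{Li} carried out a parallel construction for monopoles and instantons, starting from the handle maps of Baldwin and Sivek~\cite{BS}. Zemke~\cite{Zemke} constructed the link cobordism maps by a different method that applies to all versions of link Floer homology.

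Our construction is the following. Given a cobordism~$\W$ from~$M_0$ to~$M_1$, split~$Z$ along a convex surface so that each half consists of a collar of~$\partial M_i$ and contact 0- and 1-handles. Add these handles to~$M_i$. This only attaches disks and bands to the boundary of a Heegaard surface, so it does not affect $\SFH(M_i)$. But the cobordism has now become special, and we let~$F_\W$ be its map. Splittings can be composed and turned around, which gives functoriality and duality.

It remains to see that the splitting does not matter. When $M_0$ is empty, the Giroux correspondence relates any two splittings by stabilizations, and a stabilization only inserts an automorphism of~$\Z_2$. In general, bending the trivial cobordism of~$M$ into a zigzag gives an endomorphism~$\Pi_M$ of $\SFH(M)$ such that $F_\W \circ \Pi_{M_0}$ is independent of the splitting. This endomorphism commutes with the surgery exact triangle. Surgery triangles reduce every sutured manifold to trivial ones, so $\Pi_M$ is invertible by the five lemma.

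We also shorten the first layer. The only delicate point there is that the 1-handle map does not depend on the arcs that connect the feet of the handle to the sutures. We use a surjective 2-handle map to move these arcs into a standard piece, where the grading determines the answer. The other relations involving 1-handles then hold because the maps act on different tensor factors, and those involving 3-handles are their transposes. No triangle count beyond a genus one diagram with three curves is needed.

Like~\cite{cob}, we rely on the naturality of~$\SFH$~\cite{JTZ} and on a presentation of the category of special cobordisms obtained from Cerf theory~\cite{surgery}. In place of the gluing theorem, we use the Giroux correspondence, on which that theorem itself rests, and the surgery exact triangle. From~\cite{cob} we take only definitions. The papers~\cite{JZ, GZ} enter only at the very end, to recognize the gluing map among the maps that we have constructed. We do not discuss the $\mathrm{Spin}^c$ refinement or the application to Weinstein cobordisms in~\cite{cob}.

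Several ingredients are borrowed. The formulas for the handle maps are those of~\cite{OStri, cob}. Viewing a contact 2-handle as a surgery, and Honda's bypass triangle as a surgery triangle, are ideas of Baldwin and Sivek~\cite{BS, BStrefoil}. Reductions by drilling arcs and by bypasses appear in~\cite{LiYe, GL}. The closest precedent for our definition is Li's second description of his maps~\cite{Li}, which he introduced to prove duality. Juh\'asz had proposed defining the cobordism maps from the contact class and special cobordisms, while noting that the composition and identity axioms looked hard to prove in that way~\cite[Section~11]{cob}.

\section{Sutured manifolds and their cobordisms}

A \emph{sutured manifold} $(M,\g)$ is a compact oriented 3-manifold with an oriented 1-manifold~$\g$ that divides~$\partial M$ into surfaces~$R_+$ and~$R_-$, where $\g = \partial R_+$. We always assume that~$M$ has no closed components and that every component of~$\partial M$ meets~$\g$. It is \emph{balanced} if $\chi(R_+) = \chi(R_-)$. We allow $M = \emptyset$, usually omit~$\g$ from the notation, and write $\ol{M}$ for $(-M,-\g)$.

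\begin{defn}[\cite{cob}]
A \emph{cobordism} between balanced sutured manifolds $(M_0,\g_0)$ and $(M_1,\g_1)$ is a triple $\W = (W,Z,[\xi])$. Here $W$ is a compact oriented 4-manifold with corners and $\partial W = -M_0 \cup Z \cup M_1$. Furthermore, $\xi$ is a positive cooriented contact structure on~$Z$ for which $\partial Z$ is convex with dividing set $\g_0 \cup \g_1$, taken up to homotopy through such structures. Cobordisms up to diffeomorphism relative to $M_0 \cup M_1$ are the morphisms of the category~$\BSut$.
\end{defn}

Closed components of~$W$ are neither created nor destroyed by composition, so we simply disregard them. We call~$\W$ \emph{special} if $Z = \partial M_0 \times I$ and $\xi$ is $I$-invariant. The identity of~$M$ is the special cobordism~$\I_M$ with $W = M \times I$. If $N = M \cup -Z$, then $N \times I$ is a cobordism from~$M$ to~$N$ with vertical boundary~$Z$, called a \emph{boundary cobordism}. \emph{Turning $\W$ around} gives the cobordism $\ol{\W} = (W,Z,[-\xi])$ from~$\ol{M}_1$ to~$\ol{M}_0$.

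As is usual in convex surface theory, we freely round corners, insert invariant collars, and deform convex surfaces while preserving their dividing sets. By Giroux flexibility and Gray stability, representatives of~$[\xi]$ are then isotopic. A \emph{contact handlebody} is a standard neighborhood of a Legendrian graph; i.e., a union of contact 0- and 1-handles. It is tight. With either orientation, it is a \emph{product} sutured manifold $(F \times I, \partial F \times \{1/2\})$.

\section{Sutured diagrams, naturality, and product disks}

We work over~$\Z_2$. A Heegaard surface~$\S$, with $\partial \S = \g$, cuts~$M$ into compression bodies $U_\a \supset R_-$ and $U_\b \supset R_+$. Attaching sets $\a$, $\b \subset \S$ for these form a diagram $(\S,\a,\b)$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Every sutured manifold, balanced or not, has a Heegaard surface, and any two are related by isotopies and (de)stabilizations~\cite{sutured, JTZ}.
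\item[(F2)] Every balanced multi-diagram is isotopic to an admissible one. An admissible triple diagram gives a map
\[
F_{\a,\b,\d} \colon \SFH(\S,\a,\b) \otimes \SFH(\S,\b,\d) \to \SFH(\S,\a,\d),
\]
and these maps are associative for admissible quadruple diagrams~\cite{OS, GW}.
\item[(F3)] The groups of the admissible diagrams of a balanced~$M$ are related by a transitive system of \emph{canonical isomorphisms}, which preserve relative gradings~\cite{JTZ}. These are generated by isotopies of the diagram in~$M$, by the stabilization maps $x \mapsto x \times \{c\}$, and by the maps $F_{\a,\b,\b'}(\,\cdot \otimes \Theta)$ and $F_{\a',\a,\b}(\Theta \otimes \cdot\,)$ for changes of attaching set, where $\Theta$ is the generator of top degree. The resulting group $\SFH(M)$ is functorial under diffeomorphisms, and isotopic diffeomorphisms induce the same map.
\end{enumerate}

\begin{lem} \label{lem:triple}
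Up to canonical isomorphisms, $F_{\a,\b,\d}$ depends only on the three compression bodies.
\end{lem}

\begin{proof}
For a change of~$\a$, $\b$, or~$\d$, this is associativity for $(\a',\a,\b,\d)$, $(\a,\b,\b',\d)$, or $(\a,\b,\d,\d')$, respectively, with~$\Theta$ inserted between the old and the new set. To ensure admissibility, compare both triples with a third one.
\end{proof}

\begin{lem} \label{lem:dual}
The group $\SFH(\ol{M})$ is naturally dual to $\SFH(M)$.
\end{lem}

\begin{proof}
The diagram $(-\S,\a,\b)$ defines~$\ol{M}$, and its complex is dual to $\CF(\S,\a,\b)$. Complex conjugation identifies the triangles of $(\S,\a,\b,\d)$ with those of $(-\S,\a,\d,\b)$, and $\CF(-\S,\d,\b) = \CF(\S,\b,\d)$. Hence, for every $y \in \SFH(\S,\b,\d)$,
\begin{equation} \label{eqn:transpose}
F_{\a,\b,\d}(\,\cdot \otimes y) \text{ on } \S \text{ is the transpose of } F_{\a,\d,\b}(\,\cdot \otimes y) \text{ on } -\S.
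\end{equation}
The same holds for the first argument. So the transpose of each isomorphism listed in~(F3) is a canonical isomorphism for~$\ol{M}$.
\end{proof}

A \emph{product disk} is a properly embedded disk whose boundary meets~$\g$ transversely in two points. Suppose that cutting~$M$ along a possibly empty family of disjoint product disks gives $M_1 \sqcup M_2$, with both~$M_i$ balanced. Then we write $M = M_1 \natural M_2$, and call the~$M_i$ \emph{pieces} of~$M$.

\begin{lem} \label{lem:pieces}
There is an isomorphism
\[
\iota \colon \SFH(M_1) \otimes \SFH(M_2) \to \SFH(M_1 \natural M_2)
\]
that is natural, associative, symmetric, and compatible with duality and relative gradings.
\end{lem}

\begin{proof}
Given admissible diagrams of~$M_1$ and~$M_2$, we get one of~$M$ by attaching a band to $\partial(\S_1 \sqcup \S_2)$ for each product disk. Domains have multiplicity zero near the boundary, so they avoid the bands, and the complex is the tensor product. For the same reason, the triangle map of a triple diagram assembled in this way is the tensor product of the triangle maps of its parts. Each move in~(F3) on the diagram of~$M_i$ is a move of the same kind on that of~$M$, so~$\iota$ is independent of the diagrams. The listed properties hold on generators.
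\end{proof}

A product~$H$ has a diagram without curves, so $\SFH(H) = \Z_2$, and we obtain
\[
\iota_H \colon \SFH(M) \xrightarrow{\ \cong\ } \SFH(M \natural H).
\]
If $H$ is a union of balls, each attached along a single disk, then $\iota_H$ is induced by the diffeomorphism that stretches~$M$ over~$H$. We often suppress these identifications.

Let $Q$ be $S^2 \times I$ with one suture on each boundary sphere. It has a diagram on an annulus with two isotopic curves that meet twice. The group $\SFH(Q)$ has basis $\theta^+$, $\theta^-$, where the degree of~$\theta^+$ is one higher. We call a sutured manifold \emph{standard} if product disks cut it into products and copies of~$Q$. Its homology is a tensor power of $\SFH(Q)$, and so it has a unique generator~$\Theta$ of top degree.

\begin{lem} \label{lem:vanish}
Let $k \subset R_\pm$ be a simple closed curve that bounds a disk~$D$ in the balanced sutured manifold~$M$. If some properly embedded arc $e \subset R_\pm$ crosses~$k$ exactly once, then $\SFH(M) = 0$.
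\end{lem}

\begin{proof}
A regular neighborhood of $D \cup e$ is a ball cut off by two product disks. On this ball, $R_\pm$ is an annulus and $R_\mp$ is a pair of disks. So in any diagram of the cut-open manifold, the component belonging to the ball has different numbers of $\a$- and $\b$-curves, and there are no generators. Now apply Lemma~\ref{lem:pieces} with $M_2 = \emptyset$.
\end{proof}

\section{The map of a framed link}

Let $\L$ be a framed link in a balanced sutured manifold~$M$, and let $M(\L)$ be the result of surgery. A \emph{bouquet}~$B$ is the union of~$\L$ with disjoint arcs that join its components to~$R_+$. Choose a Heegaard surface~$\S$ of the exterior $M_B = M \setminus N(B)$. Then $\S$ splits~$M$ as $U_\a \cup U_\b$, and $M(\L)$ as $U_\a \cup U_\d$. An attaching set for~$U_\b$ consists of one for~$M_B$ together with the meridians of~$\L$. For~$U_\d$, we use the framing longitudes in place of the meridians.

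The surface~$\S$ is obtained from~$R_+$ by summing with a torus for each component of~$\L$, and then attaching tubes. Slide the tori and the feet of the tubes next to the boundary. This shows that, for suitable attaching sets, $(\S,\b,\d)$ is assembled using bands from a surface without curves and from \emph{blocks} of two kinds. One is a punctured torus containing a meridian and a longitude. The other is an annulus containing two translates of its core. In particular, $(\S,\b,\d)$ defines a standard manifold. We set
\[
F_\L = F_{\a,\b,\d}(\,\cdot \otimes \Theta) \colon \SFH(M) \to \SFH(M(\L)).
\]

\begin{prop} \label{prop:link}
The map~$F_\L$ is independent of all choices, and is natural under diffeomorphisms. Furthermore,
\begin{enumerate}
\item \label{it:local} if $M = M_1 \natural M_2$ and $\L \subset M_2$, then $F_\L = \Id \otimes F_\L$;
\item \label{it:dual} the transpose of~$F_\L$ is the map of the dual link in~$\ol{M(\L)}$;
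\item \label{it:union} if $\L$ and $\L'$ are disjoint, then $F_{\L \cup \L'} = F_{\L'} \circ F_\L$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triple}, the map depends at most on~$\S$. It is carried along by diffeomorphisms, so it is unchanged by isotopies of~$\S$ in~$M_B$. Up to isotopy, a stabilization takes place next to~$\partial \S$. It then adds, along a band, a punctured torus on which $\b$ and~$\d$ are translates of a curve that meets~$\a$ once. The map $F_{\a,\b,\d}(\,\cdot \otimes \Theta)$ of this torus is a canonical isomorphism $\Z_2 \to \Z_2$, so $F_\L$ commutes with the stabilization map. By~(F1), it depends at most on~$B$. Finally, two bouquets $B$ and~$B'$ can be perturbed to be disjoint away from~$\L$. Filling in the neighborhood of an arc attaches a 2-handle to the positive compression body, so a Heegaard surface of $M_{B \cup B'}$ is one for both $M_B$ and~$M_{B'}$.

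For~\eqref{it:local}, take the bouquet in~$M_2$, and assemble the triple diagram from one for~$M_2$ and one for~$M_1$. On the latter, $\b$ and~$\d$ are translates, and the map is a canonical isomorphism. Part~\eqref{it:dual} is~\eqref{eqn:transpose}, since~$M_B$ is also the exterior of a bouquet for the dual link.

For~\eqref{it:union}, choose~$\S$ for a bouquet of $\L \cup \L'$. Let $U_\b$, $U_\d$, and~$U_\e$ be the positive compression bodies of $M$, $M(\L)$, and $M(\L \cup \L')$. This surface can be used for all three maps. By associativity, it suffices to show that $F_{\b,\d,\e}(\Theta \otimes \Theta) = \Theta$, and we can check this one block at a time. In each block, $\d$ is a translate of~$\b$ or of~$\e$. So we are applying a canonical isomorphism to a top generator, and the result is the top generator.
\end{proof}

A \emph{surgery triad} consists of three Dehn fillings of a knot exterior along slopes that pairwise intersect once. If $M_n$ is the result of $n$-surgery on a knot in~$M$ with respect to some reference framing, then $(M, M_n, M_{n+1})$ is such a triad. The exact triangle of Ozsv\'ath and Szab\'o~\cite[Section~4]{OSbranched} was extended to sutured manifolds by Grigsby and Wehrli~\cite[Section~4]{GW}.

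\begin{thm} \label{thm:triangle}
There is an exact triangle
\[
\SFH(M) \to \SFH(M_n) \to \SFH(M_{n+1}) \to \SFH(M)
\]
in which each arrow is the map~$F_K$ of the corresponding framed knot.
\end{thm}

\section{Handles of index one and three}

Let $\bP$ be a framed 0-sphere in~$M$; i.e., a pair of parametrized balls in its interior. The surgered manifold $M(\bP)$ is obtained by replacing them with a tube $S^2 \times I$. A \emph{bouquet} for~$\bP$ is a pair $a = (a_+,a_-)$ of disjoint arcs that join the two balls to~$\g$. A regular neighborhood~$E$ of $\bP \cup a$ is a piece of~$M$ consisting of two product balls, and $E(\bP) \cong Q$. Thus $\SFH(M(\bP)) = \SFH(M) \otimes \SFH(Q)$, and we set
\[
G_a \colon \SFH(M) \to \SFH(M(\bP)), \qquad G_a(x) = x \otimes \theta^+.
\]
Lemma~\ref{lem:pieces} and Proposition~\ref{prop:link}\eqref{it:local} give the following.
\begin{enumerate}
\item[(G1)] $G_a$ is natural under diffeomorphisms, so it only depends on the isotopy class of~$a$.
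\item[(G2)] If $\bP \cup a$ lies in a piece~$M_2$ of~$M$, then $G_a = \Id \otimes G_a$.
\item[(G3)] $G_a$ commutes with~$F_\L$ and with~$G_{a'}$ whenever $\L$ and $\bP' \cup a'$ are disjoint from $\bP \cup a$, as the maps act on different tensor factors.
\item[(G4)] If $M$ is standard, then so is $M(\bP)$, and $G_a(\Theta) = \Theta$.
\end{enumerate}

Let $B^3$ denote the ball with one suture. Surgery on a framed 0-sphere in~$B^3$ gives $Y = (S^1 \times S^2) \setminus \mathrm{Int}(B^3)$. This is also~$Q$ with its two boundary spheres joined by a product 1-handle, so $\SFH(Y)$ has basis~$\theta^\pm$.

\begin{lem} \label{lem:model}
Let $K = S^1 \times \{\mathrm{pt}\} \subset Y$, with any framing. Then $F_K(\theta^+) = 1$ and $F_K(\theta^-) = 0$. Moreover, there is a framed knot $O \subset B^3$ with $B^3(O) \cong Y$ and $F_O(1) = \theta^-$.
\end{lem}

\begin{proof}
We use a punctured torus on which $\a$ and~$\b$ are translates, and~$\d$ meets each of them once. The map $F_{\a,\b,\d}(\theta^+ \otimes \cdot\,)$ is a canonical isomorphism, so $F_K(\theta^+) = 1$. The periodic domains are the multiples of the difference of the two bigons between~$\a$ and~$\b$, which has index zero. Hence all triangles with a corner at~$\theta^+$ have index~$0$. All those with a corner at~$\theta^-$ then have index~$-1$, and $F_K(\theta^-) = 0$. For the last claim, let~$O$ be dual to~$K$, and apply Proposition~\ref{prop:link}\eqref{it:dual}. The basis vector dual to~$\theta^+$ is the bottom generator for $\ol{Y} \cong Y$.
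\end{proof}

\begin{lem} \label{lem:cancel}
Suppose the framed knot $K \subset M(\bP)$ meets the belt sphere transversely once, and let $\varphi \colon M \to M(\bP)(K)$ be the diffeomorphism given by handle cancellation. Then $F_K \circ G_a = \varphi_*$ for some bouquet~$a$. In particular, $F_K$ is onto.
\end{lem}

\begin{proof}
After an isotopy, $K$ is the union of a straight arc in the tube and an arc $k \subset M$. The map~$\varphi$ is the identity outside a ball neighborhood of $\bP \cup k$. Join this ball to~$\g$ by an arc, thicken the union to a piece $E \cong B^3$, and choose~$a$ inside~$E$. Both maps are then of the form $\Id \otimes f$, where~$f$ is an endomorphism of $\SFH(B^3) = \Z_2$. For~$\varphi_*$, the map~$f$ is invertible. For $F_K \circ G_a$, we have $f(1) = F_K(\theta^+) = 1$.
\end{proof}

\begin{prop} \label{prop:bouquet}
The map $F_\bP := G_a$ is independent of the bouquet.
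\end{prop}

\begin{proof}
Given bouquets~$a$ and~$b$, write $\Delta_M = G_a - G_b$. If $M = B^3$, then $\Delta_M = 0$ by~(G4). Next, let $M = Y$. Then $\Delta_Y(\theta^+) = 0$ by~(G4). Write $Y = B^3(O)$, and isotope $\bP \cup a \cup b$ off the surgery solid torus. By~(G3),
\[
\Delta_Y(\theta^-) = \Delta_Y F_O(1) = F_O \Delta_{B^3}(1) = 0.
\]
So $\Delta_Y = 0$. We get~$Y$ from $Q \sqcup B^3$ by attaching two product 1-handles, so~(G2) implies that $\Delta_{Q \sqcup B^3} = 0$ as well.

Now let~$M$ be arbitrary. By general position and changing one arc at a time, we can assume that $a_- = b_-$, and that $a_+$ and~$b_+$ are the two halves of an embedded arc~$c$ that passes through the first ball of~$\bP$ and misses~$a_-$. Let~$\bP_0$ be a framed 0-sphere whose balls lie next to the two ends of~$c$. Choose a short bouquet for it, with a neighborhood~$E_0$ that contains the two end segments of~$c$, and put $M' = M(\bP_0)$. Let~$c'$ be the arc in the piece $E_0(\bP_0) \cong Q$ obtained from~$c$ by replacing its middle segment~$m$ with an arc~$t$ that runs once through the tube. Let~$K$ be a parallel copy of the knot $m \cup t$, framed so that $m \cup t$ is its longitude.

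The knot~$K$ cancels~$\bP_0$, and the diffeomorphism $M \to M'(K)$ is the identity near $c \cup a_-$. In $M'(K)$, the curve $m \cup t$ bounds a disk, across which we isotope~$c$ to~$c'$, carrying the first ball of~$\bP$ along. After this, $\bP$ and both bouquets lie in~$M' \setminus K$. Indeed, they lie in a piece $Q \sqcup B^3$ of~$M'$, whose second component is a neighborhood of~$a_-$ and the second ball. Thus $\Delta_{M'} = 0$ by~(G2), and~(G3) gives
\[
\Delta_{M'(K)} \circ F_K = F_K \circ \Delta_{M'} = 0.
\]
As $F_K$ is onto, $\Delta_{M'(K)} = 0$. By~(G1), also $\Delta_M = 0$.
\end{proof}

Finally, let $\bS \subset M$ be a framed 2-sphere such that $M(\bS)$ is balanced. Then $\ol{M}$ is obtained from $\ol{M(\bS)}$ by surgery on the dual framed 0-sphere~$\bP$. We define
\[
F_\bS \colon \SFH(M) \to \SFH(M(\bS))
\]
to be the transpose of~$F_\bP$. With respect to any bouquet for~$\bP$, it sends $x \otimes \theta^-$ to~$x$ and $x \otimes \theta^+$ to~$0$.

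\section{The map of a special cobordism}

The following is a consequence of Cerf theory and involves no Floer homology.

\begin{thm}[{\cite[Theorems~1.7 and~1.8]{surgery}}] \label{thm:cerf}
Suppose we are given a functor on balanced sutured manifolds and diffeomorphisms, and a morphism~$F_\bS$ for each surgery on a framed 0-, 1-, or 2-sphere~$\bS$ between balanced sutured manifolds. Assume that
\begin{enumerate}
\item diffeomorphisms isotopic to the identity act trivially;
\item $F_\bS$ is natural under diffeomorphisms;
\item the morphisms of disjoint framed spheres commute;
\item if $\bS'$ meets the belt sphere of~$\bS$ transversely once, then $F_{\bS'} \circ F_\bS$ is induced by the diffeomorphism given by handle cancellation;
\item $F_\bS$ is unchanged by reflecting both factors of $S^k \times D^{3-k}$.
\end{enumerate}
Then there is a unique extension to a functor on special cobordisms that assigns~$F_\bS$ to the trace of the surgery on~$\bS$.
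\end{thm}

\begin{prop} \label{prop:special}
Our handle maps extend to a functor $\V \mapsto F_\V$ on special cobordisms. We have $F_{\V \sqcup \V'} = F_\V \otimes F_{\V'}$, and $F_{\ol{\V}}$ is the transpose of~$F_\V$. If a product~$H$ is attached to both ends of~$\V$, then
\begin{equation} \label{eqn:extend}
F_{\V \cup (H \times I)} \circ \iota_H = \iota_H \circ F_\V.
\end{equation}
\end{prop}

\begin{proof}
Conditions~(1), (2), and~(5) are clear from the construction. For~(3), two knots commute by Proposition~\ref{prop:link}\eqref{it:union}. A 0-sphere commutes with a knot or another 0-sphere by~(G3), as we can choose the bouquets in general position. Transposing these two cases, a 2-sphere commutes with a knot or another 2-sphere. Given a 0-sphere~$\bP$ and a 2-sphere~$\bS$, choose disjoint bouquets in~$M(\bS)$ for~$\bP$ and for the dual of~$\bS$. The two maps then act on different tensor factors.

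For a 0-sphere and a knot, (4) is Lemma~\ref{lem:cancel} together with Proposition~\ref{prop:bouquet}. For a knot and a 2-sphere, it is the transposed statement. The remaining assertions hold for diffeomorphisms and single surgeries, by Lemma~\ref{lem:pieces}, Proposition~\ref{prop:link}, (G2), and the definition of the 3-handle map. Hence they hold in general.
\end{proof}

\section{Split cobordisms}

\begin{defn}
A \emph{splitting}~$s$ of a cobordism~$\W$ from~$M_0$ to~$M_1$ consists of
\begin{enumerate}
\item disjoint contact handlebodies $H_0$, $H_1 \subset Z$, possibly empty or disconnected, such that $H_i \cap \partial Z$ is a union of disks in~$\partial M_i$, called the \emph{feet} of~$H_i$, each of which meets~$\g_i$ in one arc;
\item an identification of the closure of $Z \setminus (H_0 \cup H_1)$ with an $I$-invariant contact manifold $S \times I$, where $S \times \{i\} = \partial(M_i \cup H_i)$.
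\end{enumerate}
Writing
\[
\partial W = -(M_0 \cup -H_0) \cup (S \times I) \cup (M_1 \cup H_1),
\]
we view~$W$ as a special cobordism~$\V$ from $M_0 \natural (-H_0)$ to $M_1 \natural H_1$. We call~$\V$ the \emph{special part} of~$(\W,s)$, and define
\[
F_{\W,s} = \iota_{H_1}^{-1} \circ F_\V \circ \iota_{H_0} \colon \SFH(M_0) \to \SFH(M_1).
\]
\end{defn}

This map is natural under diffeomorphisms of split cobordisms. An isotopy of~$s$ extends to~$W$, so it does not change the map. By Proposition~\ref{prop:special}, disjoint union of split cobordisms corresponds to tensor product. Turning around, which exchanges $H_0$ and~$H_1$, corresponds to transposition.

\begin{lem} \label{lem:compose}
Splittings $s$ of~$\W$ and $s'$ of~$\W'$ give rise to a splitting~$s''$ of $\W' \circ \W$ such that $F_{\W' \circ \W, s''} = F_{\W',s'} \circ F_{\W,s}$.
\end{lem}

\begin{proof}
Let the handlebodies of~$s$ and~$s'$ be $(H_0,H_1)$ and $(H_1',H_2')$, and let the special parts be $\V$ and~$\V'$. Slide the feet of~$H_1$ and~$H_1'$ along~$\g_1$ until they are disjoint. Prolong each foot of~$H_1'$ through the product region of~$s$ by a vertical tube, which is a contact 1-handle. The union of these tubes with $H_0$ and~$H_1'$ is a contact handlebody~$H_0''$ with feet on~$\partial M_0$. In the same way, prolonging~$H_1$ through the product region of~$s'$ and adding~$H_2'$ gives a contact handlebody~$H_2''$ with feet on~$\partial M_2$.

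A properly embedded push-off of $M_1 \cup H_1 \cup H_1'$ cuts $W \cup W'$ into the special cobordisms $\V \cup (H_1' \times I)$ and $\V' \cup (H_1 \times I)$. Their vertical boundaries make up the complement of $H_0'' \cup H_2''$ in $Z \cup Z'$. So $(H_0'',H_2'')$ is a splitting, whose map is
\[
\iota_{H_2'}^{-1} \, \iota_{H_1}^{-1} \, F_{\V' \cup (H_1 \times I)} \, F_{\V \cup (H_1' \times I)} \, \iota_{H_1'} \, \iota_{H_0}.
\]
By~\eqref{eqn:extend}, and since $\iota_{H_1}$ and~$\iota_{H_1'}$ commute, this equals
$\iota_{H_2'}^{-1} F_{\V'} \iota_{H_1'} \circ \iota_{H_1}^{-1} F_\V \iota_{H_0}$.
\end{proof}

\begin{ex} \label{ex:handle}
Consider a boundary cobordism from~$M$ to~$N$ for which~$Z$ is a collar together with one contact handle~$h$. If $h$ has index 0 or~1, then $(h,\emptyset)$ is a splitting, and its map is~$\iota_h$. If $h$ has index~2, then it is a 1-handle as seen from the other end, and $(\emptyset,h)$ is a splitting. In $N \times I = (M \times I) \cup (h \times I)$, the second term is a 4-dimensional 2-handle. So the special part is the trace of surgery on the knot~$K$ obtained by pushing the attaching circle of~$h$ into~$M$, with the framing given by~$\partial M$. The map is $\iota_h^{-1} \circ F_K$.
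\end{ex}

\section{Independence of the splitting}

\subsection{Cobordisms with an empty end}

We use the Giroux correspondence~\cite{Giroux} in the relative form of Honda, Kazez, and Mati\'c~\cite[Theorems~1.1 and~1.2]{contact}; see also~\cite{BHH}.

\begin{thm} \label{thm:giroux}
Let $(Z,\xi)$ be a compact contact manifold with convex boundary. There is a contact handlebody $H_1 \subset Z$, with feet on the dividing set of~$\partial Z$, such that the closure~$H$ of $Z \setminus H_1$ is a contact handlebody. Any two such decompositions are related by isotopies, and by the following \emph{stabilization} and its inverse.

Let $c \subset H$ be a properly embedded Legendrian arc with endpoints on the dividing set of~$\partial H$. Let $d \subset \partial H$ be a Legendrian arc with the same endpoints that is otherwise disjoint from the dividing set. Suppose that $c \cup d$ bounds a disk $D \subset H$, and that $\tb(c \cup d) = -1$. Then transfer a standard neighborhood~$N(c)$ from~$H$ to~$H_1$.
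\end{thm}

For a closed component of~$Z$, one applies the relative theorem to the complement of a standard ball centered at a point of~$H_1$.

\begin{prop} \label{prop:state}
If $M_0$ or~$M_1$ is empty, then $\W$ has a splitting, and $F_\W := F_{\W,s}$ is independent of it.
\end{prop}

\begin{proof}
By turning around, we can assume that $M_0 = \emptyset$. A splitting is then a decomposition as in Theorem~\ref{thm:giroux}, with $H = H_0 \cup (S \times I)$. View~$W$ as a cobordism~$\W_H$ from $-H$ to~$M_1$, split by $(\emptyset,H_1)$. Then $F_{\W,s}(1)$ is the image of the generator of $\SFH(-H) = \Z_2$ under the map of~$\W_H$.

Consider a stabilization, and let $H' = H \setminus N(c)$. Then $\W_{H'} = \W_H \circ \cR$ as split cobordisms, where~$\cR$ is the boundary cobordism from $-H'$ to~$-H$ that attaches~$N(c)$ as a contact 2-handle along the meridian~$\mu$ of~$c$. By Lemma~\ref{lem:compose}, it suffices to show that~$\cR$ induces an isomorphism, as the only automorphism of~$\Z_2$ is the identity. By Example~\ref{ex:handle}, we have to show that $F_K$ is an isomorphism, where $K \subset -H'$ is the push-in of~$\mu$ with the boundary framing.

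The arc~$d$ lies in one of the regions~$R_\pm$ of~$\partial H'$. Close it up along the tube around~$c$ to a curve $k \subset R_\pm$. The arc $\mu \cap R_\pm$ crosses~$k$ once. Along the tube, $k$ follows the contact framing. Since $\tb(c \cup d) = -1$, it differs from the boundary of the disk $D' = D \cap H'$ by a single twist along~$\mu$. Thus $\mu$ and~$k$ are longitudes of the solid torus $N(D' \cup \mu) \subset H'$ that differ by one meridian. So their push-ins are isotopic in~$H'$, and their boundary framings differ by~$\pm 1$.

To find the sign, note that~$\mu$ is an unknot in~$H$, and its boundary framing is the Seifert framing. Legendrian realize~$k$. It misses the dividing set, so its boundary framing is the contact framing. Hence $k$ is a Legendrian unknot with $\tb(k) = \pm 1$. As~$H$ is tight, $\tb(k) = -1$. So the framing of~$\mu$ exceeds that of~$k$ by one in~$H'$, and is smaller by one in~$-H'$.

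Therefore, $F_K$ is the map of $(-1)$-surgery on the push-in of~$k$. After $0$-surgery, $k$ bounds a disk, so the homology vanishes by Lemma~\ref{lem:vanish}. By Theorem~\ref{thm:triangle}, $F_K$ is an isomorphism.
\end{proof}

\subsection{The zigzag}

Write $M^* = (-M,\g)$. We can view~$\I_M$ as a cobordism~$\cC_M$ from $\emptyset$ to $M \sqcup M^*$, or as a cobordism~$\cE_M$ from $M^* \sqcup M$ to~$\emptyset$. Then
\[
\I_M = (\I_M \sqcup \cE_M) \circ (\cC_M \sqcup \I_M).
\]
More generally, every cobordism~$\W$ from~$M$ to~$N$ factors as
\[
\W = (\I_N \sqcup \cE_M) \circ \bigl( ((\W \sqcup \I_{M^*}) \circ \cC_M) \sqcup \I_M \bigr).
\]
So it has a splitting, by Proposition~\ref{prop:state} and Lemma~\ref{lem:compose}. Define
\[
\Pi_M = (\Id \otimes F_{\cE_M}) \circ (F_{\cC_M} \otimes \Id) \colon \SFH(M) \to \SFH(M).
\]
This is the map of some splitting of~$\I_M$.

\begin{lem} \label{lem:zigzag}
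For every cobordism~$\W$ from~$M$ to~$N$, the map $F_{\W,s} \circ \Pi_M$ is independent of~$s$, and is equal to $\Pi_N \circ F_{\W,s}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compose},
\begin{align*}
F_{\W,s} \circ \Pi_M &= (\Id \otimes F_{\cE_M}) \circ \bigl(F_{(\W \sqcup \I_{M^*}) \circ \cC_M} \otimes \Id \bigr), \\
\Pi_N \circ F_{\W,s} &= \bigl(\Id \otimes F_{\cE_N \circ (\I_{N^*} \sqcup \W)}\bigr) \circ (F_{\cC_N} \otimes \Id).
\end{align*}
All cobordisms whose maps appear on the right have an empty end, so both expressions are independent of~$s$. Each of them is also the map of a splitting of~$\W$, and can therefore be substituted for~$F_{\W,s}$ in the other. This gives
\[
F_{\W,s} \circ \Pi_M = \Pi_N \circ F_{\W,s} \circ \Pi_M = \Pi_N \circ F_{\W,s}. \qedhere
\]
\end{proof}

To see that $\Pi_M$ is invertible, we use the following induction principle.

\begin{lem} \label{lem:generate}
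Let $\cP$ be a class of balanced sutured manifolds, closed under diffeomorphisms, such that
\begin{enumerate}
\item $\cP$ contains $\emptyset$, and every~$M$ with $\SFH(M) = 0$;
\item if $H$ is a product, then $M \in \cP$ if and only if $M \natural H \in \cP$;
\item if two members of a surgery triad are in~$\cP$, then so is the third.
\end{enumerate}
Then $\cP$ contains every balanced sutured manifold.
\end{lem}

\begin{proof}
First, suppose that~$M$ is a union of handlebodies, with arbitrary sutures. We induct on the total genus. If this is zero, then either~$M$ is a product, or some component of~$R_\pm$ has at least two boundary circles. In the latter case, $\SFH(M) = 0$ by Lemma~\ref{lem:vanish}.

If the genus is positive, fix a non-separating disk $D \subset M$ transverse to~$\g$, and use a second induction on the even number $n = |\partial D \cap \g|$. If $n = 2$, then~$D$ is a product disk. Cutting along it lowers the genus, and~(2) applies. If $n = 0$, a finger move gives $n = 2$.

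So let $n \ge 4$. Let $\Omega \subset \partial M$ be a thin disk around a subarc of~$\partial D$ that meets~$\g$ three times. There are three ways to join the six points of $\g \cap \partial \Omega$ by three parallel arcs in~$\Omega$, according to which opposite pair is joined by the middle arc. One of them gives~$\g$. The other two give sutures $\g'$ and~$\g''$ that meet~$\partial D$ in $n-2$ points.

Take the boundary sum of~$M$ and $T^2 \times I$ along~$\Omega$, so that~$\Omega$ is replaced by a punctured torus. On it, take as sutures three disjoint arcs of slopes $0$, $1$, and~$\infty$. Each of them joins a pair of opposite points, and their complement consists of one positive and one negative disk. Filling the other end of $T^2 \times I$ along the slopes $0$, $1$, and~$\infty$ gives a surgery triad. In each filling, the meridian disk misses the arc of the same slope and meets each of the other two once, so it is a product disk. Cutting along it returns~$M$ with three parallel arcs in~$\Omega$, the uncut arc being the middle one. Hence the triad consists of $(M,\g)$, $(M,\g')$, and $(M,\g'')$, each with a product 1-handle attached. By~(2) and~(3), $(M,\g) \in \cP$.

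For a general~$M$, we induct on the least number of disjoint properly embedded arcs whose exterior is a union of handlebodies. This number is finite, since~$M$ has a handle decomposition without 3-handles. Let~$c$ be one of the arcs in a minimal system, and isotope its endpoints onto~$\g$. Attach a product 1-handle~$h$ at these points, and let $K \subset M \natural h$ be the union of~$c$ and the core of~$h$. The cocore of~$h$ becomes an annulus in the exterior of~$K$. Cutting along it gives $M \setminus N(c)$. So any integral surgery on~$K$ is the union of $M \setminus N(c)$ and a solid torus along a longitudinal annulus, and is diffeomorphic to $M \setminus N(c)$ with some sutures. These surgeries lie in~$\cP$ by induction. Thus $M \natural h \in \cP$ by~(3), and $M \in \cP$ by~(2).
\end{proof}

\begin{thm} \label{thm:indep}
For every cobordism~$\W$, the map $F_\W := F_{\W,s}$ is independent of the splitting.
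\end{thm}

\begin{proof}
Let $\cP$ be the class of those~$M$ for which $\Pi_M$ is invertible. It clearly satisfies condition~(1) of Lemma~\ref{lem:generate}. The maps~$\iota_H$, the maps~$F_K$, and the maps induced by diffeomorphisms all come from split cobordisms, so they commute with~$\Pi$ by Lemma~\ref{lem:zigzag}. This gives~(2). It also gives~(3), by Theorem~\ref{thm:triangle} and the five lemma. Hence every~$\Pi_M$ is invertible, and we can cancel it from $F_{\W,s} \circ \Pi_M$ in Lemma~\ref{lem:zigzag}.
\end{proof}

\section{Properties of the cobordism maps}

\subsection{The TQFT}

\begin{thm} \label{thm:main}
The assignment $M \mapsto \SFH(M)$, $\W \mapsto F_\W$ is a symmetric monoidal functor from~$\BSut$ to finite-dimensional $\Z_2$-vector spaces, and is natural under diffeomorphisms of cobordisms. That is, it is a $(3+1)$-dimensional TQFT in the sense of~\cite{Atiyah, BT}. Furthermore, the following hold.
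\begin{enumerate}
\item For a special cobordism, $F_\W$ is the composite of the handle maps. In particular, we recover the cobordism maps of~\cite{OStri} on~$\widehat{\mathit{HF}}$.
\item For a boundary cobordism in which every component of~$Z$ meets the outgoing end, $F_\W$ is the gluing map~$\Phi_{-\xi}$ of~\cite{gluing}.
\item $F_\W$ agrees with the map defined in~\cite{cob}.
\item $F_{\ol{\W}}$ is the transpose of~$F_\W$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:indep}, we are free to choose the splittings. Naturality, multiplicativity under disjoint union, and~(4) hold because they hold for split cobordisms. The composition law is Lemma~\ref{lem:compose}. The monoidal structure and its symmetry are given by Lemma~\ref{lem:pieces}, with $\SFH(\emptyset) = \Z_2$. A special cobordism is split by $H_0 = H_1 = \emptyset$, so its map is that of Proposition~\ref{prop:special}. In particular, $F_{\I_M} = \Id$. This proves that we have a TQFT, and the first part of~(1).

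Given a connected cobordism between closed connected based 3-manifolds, the exterior of an arc joining the basepoints is a special cobordism. Our three handle maps are given by the formulas of~\cite{OStri, cob}, summed over $\mathrm{Spin}^c$ structures. This completes~(1).

In the situation of~(2), $Z$ is built from a collar of the incoming end by contact handles of index at most two, and $\Phi_{-\xi}$ is the composite of their gluing maps. The gluing map of a handle~$h$ of index 0 or~1 is~$\iota_h$, and that of a handle of index~2 is $\iota_h^{-1} \circ F_K$. These descriptions are proved by inspecting diagrams in \cite[Section~5]{JZ} and \cite[Lemma~2.8]{GZ}; see also~\cite{LS}. They match Example~\ref{ex:handle}, so~(2) follows from the composition law.

If every component of~$Z$ meets~$M_1$, then the map in~\cite{cob} is by definition a gluing map followed by a special cobordism map. So~(3) follows from~(1) and~(2). Otherwise, it is defined to be the map of the cobordism~$\W'$ obtained by transferring a union~$B$ of standard contact balls from~$Z$ to the outgoing end. A splitting $(H_0,H_1)$ of~$\W'$ gives the splitting $(H_0, H_1 \cup B)$ of~$\W$, with the same special part. Hence $F_{\W'} = \iota_B \circ F_\W$, as required.
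\end{proof}

\subsection{Link cobordisms}

We refer to~\cite[Section~4]{cob} for the orientation conventions in what follows. A decorated link $(Y,L,P)$ has a positive even number of points of~$P$ on each component of~$L$, and these divide~$L$ into alternately positive and negative arcs. Its exterior, with a meridional suture for each point of~$P$, is balanced. By~\cite[Proposition~9.2]{polytope}, the sutured Floer homology of the exterior is
\[
\widehat{\mathit{HFL}}(Y,L) \otimes (\Z_2^2)^{\otimes (|P|/2 - |L|)}.
\]
A decorated link cobordism $(X,F,\sigma)$ consists of a cobordism~$X$, a properly embedded orientable surface $F \subset X$, and a dividing set $\sigma \subset F$ that meets every component and is compatible with the decorations of the ends.

\begin{cor}
Decorated link cobordisms induce maps on these link Floer homology groups that are functorial and natural under diffeomorphisms.
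\end{cor}

\begin{proof}
By a theorem of Lutz~\cite{Lutz}, $\sigma$ determines an $S^1$-invariant contact structure on the unit normal bundle of~$F$, uniquely up to isotopy. This makes the exterior of~$F$ a morphism of~$\BSut$. By uniqueness, the construction respects diffeomorphisms, composition, and identities. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
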